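# The index does not bound the generalized Loewy length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding conjectured that the Auslander index of a Gorenstein local ring equals its generalized Loewy length. De Stefani found counterexamples in which these invariants are 5 and 6. We show that every pair $(a,c)$ with $4\le a\le c$ occurs, for complete domains, over every field and in every positive dimension. The least Loewy length of a nonzero module of finite projective dimension can simultaneously be any number between $a$ and $c$. In particular, the Loewy Length Conjecture of Corso–Huneke–Polini–Ulrich fails over every field. For one-dimensional rings with infinite residue field we prove Ding's conjecture when the index is at most 3, which determines all possible values in that case. We also give explicit complete intersection domains of embedding dimension three for which the ratio of generalized Loewy length to index is unbounded.

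## Introduction

Let $(R,\mathfrak m)$ be a Gorenstein local ring. For a module $M$ of finite length, write $\lambda(M)$ for its length and $\ell\ell(M)=\min\{n:\mathfrak m^nM=0\}$ for its Loewy length. We compare three invariants.

- $\operatorname{index}(R)$ is the least $n$ with $\delta(R/\mathfrak m^n)=1$, where $\delta$ is Auslander's invariant. Equivalently, it is the least $n$ such that $R/\mathfrak m^n$ is not a quotient of a maximal Cohen–Macaulay module without free summands.
- $\operatorname{mll}(R)$ is the least Loewy length of a nonzero module of finite length and finite projective dimension.
- $\operatorname{gll}(R)$, the generalized Loewy length, is the least Loewy length of a quotient of $R$ by a system of parameters.

One has
$$\operatorname{index}(R)\le \operatorname{mll}(R)\le \operatorname{gll}(R),$$
where the first inequality is [ABIM, Lemma 1.3]. Ding [D2] conjectured that $\operatorname{index}=\operatorname{gll}$. The Loewy Length Conjecture of Corso, Huneke, Polini and Ulrich [KP, Conjecture A] asserts that $\operatorname{mll}=\operatorname{gll}$ for all Cohen–Macaulay local rings.

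### Previous results

Suppose that the residue field is infinite and $\operatorname{gr}_{\mathfrak m}(R)$ is Cohen–Macaulay. Then Ding's conjecture holds [D3]. So does the Loewy Length Conjecture, by [ABIM] for Gorenstein rings and by KC and Pollitz [KP] in general.

Over finite fields there are hypersurface counterexamples, caused by a lack of linear nonzerodivisors. Hashimoto and Shida [HS] found one over $\mathbb F_2$ with index 3 and generalized Loewy length 4. Infinite families with $\operatorname{gll}=\operatorname{index}+1$ appear in [Ba] and [BDK]. Asgharzadeh [As, §6] used such hypersurfaces to show that the Loewy Length Conjecture fails over finite fields.

Over arbitrary fields, De Stefani [DS] constructed one-dimensional complete intersection domains of embedding dimension three with index 5 and generalized Loewy length 6. He asked whether these values are minimal when the residue field is infinite [DS, Questions 4.5(i)]. For infinite residue fields, I know of no earlier example with $\operatorname{gll}-\operatorname{index}\ge2$, and no earlier counterexample to the Loewy Length Conjecture.

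### New results

**Theorem A.** *Let $k$ be any field, let $d\ge1$, and let $4\le a\le b\le c$ be integers. There is a complete Gorenstein local domain $R$ of dimension $d$, with coefficient field $k$, such that*
$$\operatorname{index}(R)=a,\qquad \operatorname{mll}(R)=b,\qquad \operatorname{gll}(R)=c.$$

Thus no function of the index bounds $\operatorname{mll}$, and no function of $\operatorname{mll}$ bounds $\operatorname{gll}$. The case $(a,c)=(4,5)$ answers De Stefani's minimality question negatively.

**Theorem B.** *Let $(R,\mathfrak m)$ be a one-dimensional Gorenstein local ring with infinite residue field, and let $n=\operatorname{index}(R)$.*

1. *If $n\le3$, then $\operatorname{gll}(R)=n$.*
2. *In all cases, $\operatorname{gll}(R)\le\lambda(R/\mathfrak m^n)$.*

The index of a hypersurface is its multiplicity [D1, Theorem 3.3], so all three invariants of $k[[x,y]]/(y^n-x^{n+1})$ equal $n$. This gives a complete classification.

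**Corollary.** *Let $k$ be an infinite field. The triples $(\operatorname{index},\operatorname{mll},\operatorname{gll})$ of one-dimensional Gorenstein local rings with residue field $k$ are exactly $(1,1,1)$, $(2,2,2)$, $(3,3,3)$, and all $(a,b,c)$ with $4\le a\le b\le c$.*

By Theorem B(2), the index and embedding dimension together do bound $\operatorname{gll}$ for these rings. In embedding dimension three the bound is cubic in the index. No linear bound exists, even in De Stefani's class of rings.

**Theorem C.** *Let $k$ be any field and $n\ge2$. Put $\alpha=n^2$ and $\beta=n^3+1$. Then*
$$R_n=\frac{k[x,y,z]_{(x,y,z)}}{\big(y^\alpha-x^\beta,\ \ x^{\alpha+1}y-x^\alpha z^\alpha+z^{n^3}\big)}$$
*is a one-dimensional complete intersection domain with*
$$\operatorname{index}(R_n)=3n^2-1,\qquad \operatorname{gll}(R_n)>n^3-n^2.$$

Remark 5.1 also gives a negative answer to [DS, Questions 4.5(ii)]. None of the proofs uses a computer.

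For Theorem A, we first build a graded algebra from a generic matrix and its inverse. In this algebra the lower bounds reduce to elementary statements about divisibility and units. A general construction (Proposition 2.1) then replaces the algebra by a Gorenstein subring of $k[[t]]$ that retains its low-degree part.

## 1. Preliminaries

Let $R$ be a one-dimensional Gorenstein local ring. All colons are taken in its total ring of fractions $Q$. We write $E=R:\mathfrak m$, so that $E/R\cong\operatorname{Ext}^1_R(R/\mathfrak m,R)$ has length one. In terms of fractional ideals, [DS, Proposition 2.10] states that
$$\operatorname{index}(R)\le n\iff 1\in\mathfrak m\,(R:\mathfrak m^n)\iff \mathfrak m^n:\mathfrak m\subseteq R. \tag{1}$$

We also need the following standard facts (compare [HS]).

**Lemma 1.1.** *Let $R$ be a Gorenstein local ring and $R'=R[[z]]$. Then $\operatorname{index}(R')=\operatorname{index}(R)$ and $\operatorname{mll}(R')=\operatorname{mll}(R)$.*

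*Proof.* Let $\mathfrak m'$ be the maximal ideal of $R'$, and let $L$ be a maximal Cohen–Macaulay $R'$-module. Since $\operatorname{Ext}^1_{R'}(L,R')=0$, a surjection $L\to R$ lifts to a surjection $L\to R'$. Hence $L$ has a free summand if and only if the $R$-module $L/zL$ has one.

A surjection $L\to R'/\mathfrak m'^n$ induces a surjection $L/zL\to R/\mathfrak m^n$. Conversely, a surjection $L_0\to R/\mathfrak m^n$ from a maximal Cohen–Macaulay $R$-module induces a surjection $L_0\otimes_RR'\to R'/\mathfrak m'^n$. So the indices agree.

Since $R'$ is flat over $R$, an $R'$-module of finite length and finite projective dimension has the same two properties over $R$. Its Loewy length over $R$ is at most that over $R'$. Conversely, an $R$-module of finite projective dimension has finite projective dimension over $R'$ when $z$ acts as zero. So the values of $\operatorname{mll}$ agree. ∎

## 2. Gorenstein curves with a prescribed low-degree part

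The next construction is a linear version of the familiar way of enlarging a numerical semigroup to a symmetric one with a given large odd Frobenius number; see [RG] for that setting.

**Proposition 2.1.** *Let $A$ be a $\mathbb Z$-graded $k$-algebra that embeds, as an ungraded algebra, in a Laurent polynomial ring over $k$. Let $T=\bigoplus_{j\ge0}T_j$ be a graded subalgebra with $T_0=k$ and all $T_j$ finite-dimensional. Suppose we are given finitely many pairs $(y,n)$ with*
$$y\in A_{-1},\qquad n\ge3,\qquad y\,(T_{>0})^n\subseteq T.$$
*Let $D\ge1$. Then there are a $k$-algebra map $\varphi:A\to k((t))$ and a one-dimensional complete Gorenstein local domain $(R,\mathfrak m)$, with $k\subseteq R\subseteq k[[t]]$ and fraction field $k((t))$, with the following properties.*

1. *$\varphi(T_j)\subseteq\mathfrak m$ for $1\le j\le D$.*
2. *There is a local $k$-algebra map $\pi:R\to T/T_{>D}$ with $\pi\varphi(f)=f$ for $f\in T_j$, $j\le D$. It extends to an $R$-linear map $R:\mathfrak m\to T/T_{>D}$.*
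3. *$\varphi(y)\,\mathfrak m^{n+1}\subseteq R$ for each given pair $(y,n)$.*

*Proof.* **Step 1: the map $\varphi$.** Choose $N\ge4$ with $N\ge n+1$ for all the given pairs. Let $V$ be the finite-dimensional space spanned by $T_0,\dots,T_{ND}$ and the given elements $y$. Only finitely many Laurent monomials occur in elements of $V$. Substitute powers of $t$ for the Laurent variables so that these monomials go to distinct powers of $t$. This gives a $k$-algebra map $\varphi_0:A\to k[t,t^{-1}]$ that is injective on $V$.

Choose an integer $C\ge1$ such that all exponents occurring in $\varphi_0(V)$ lie in $[-C,C]$. Put
$$e=4NC,\qquad g=eD+\tfrac34e,\qquad F=2g-1=e(2D+1)+\tfrac e2-1.$$
Define $\varphi(f)=t^{ej}\varphi_0(f)$ for $f\in A_j$.

For $0\le j\le ND$ put $W_j=\varphi(T_j)$. The exponents occurring in $W_j$ lie in $[ej-C,ej+C]$. These intervals are pairwise disjoint, and none contains $F$. They lie below $g$ for $j\le D$ and above $g$ for $j>D$. In particular,
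$$W=W_0\oplus\dots\oplus W_D$$
lies in the span of $1,t,\dots,t^{g-1}$.

**Step 2: the ring $R$.** Let $\tau:k((t))\to k$ take the coefficient of $t^F$. Let $\perp$ denote orthogonal complement for the pairing $(f,f')\mapsto\tau(ff')$. Define
$$H=t^gk[[t]]\cap W^\perp,\qquad R=W\oplus H.$$
Then $t^{2g}k[[t]]\subseteq H$, and
$$\tau(W_j)=0,\qquad \tau(HW_j)=0\quad(0\le j\le ND),\qquad \tau(t^{2g}k[[t]])=0. \tag{2}$$
The middle equality holds by definition if $j\le D$. If $j>D$, it holds because both factors lie in $t^gk[[t]]$.

Consider a product of three elements, each lying in $H$ or in some $W_j$ with $j\le D$. According as none, one, or at least two of the factors lie in $H$, the three parts of (2) show that $\tau$ kills the product. Thus
$$\tau(R\cdot R\cdot R)=0. \tag{3}$$
Since $1\in R$, this gives $R\subseteq R^\perp$.

We have $R^\perp\subseteq(t^{2g}k[[t]])^\perp=k[[t]]$. The pairing is perfect on the $2g$-dimensional space $k[[t]]/(t^{2g})$. In that space the image of $H$ has dimension $g-\dim W$, so the image of $R$ has dimension $g$. Therefore $R=R^\perp$. Now (3) gives $R\cdot R\subseteq R^\perp=R$, so $R$ is a ring.

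The ring $R$ is a finite module over $k[[t^{2g}]]$ and contains $t^{2g}k[[t]]$. It is therefore a one-dimensional complete local domain with fraction field $k((t))$. Its maximal ideal is $\mathfrak m=W_1\oplus\dots\oplus W_D\oplus H$.

Since $R=R^\perp$, every ideal $I$ of $R$ satisfies
$$R:I=I^\perp. \tag{4}$$
We have $R=\mathfrak m^\perp\cap\ker\tau$, while $t^F\in\mathfrak m^\perp$ and $\tau(t^F)=1$. Hence $R:\mathfrak m=R\oplus kt^F$. So $R$ has type one and is Gorenstein. Property 1 is clear.

**Step 3: the map $\pi$.** The space $H=R\cap t^gk[[t]]$ is an ideal of $R$. If $i,j\le D$ and $i+j>D$, then $W_iW_j\subseteq R\cap t^gk[[t]]=H$. So $\varphi$ induces an algebra isomorphism $T/T_{>D}\cong R/H$, which defines $\pi$.

Extend $\pi$ by $\pi(t^F)=0$. The extension is $R$-linear because $\mathfrak m t^F\subseteq t^{2g}k[[t]]\subseteq H$. This proves property 2.

**Step 4: the containments.** By (4), we must show that $\tau(\varphi(y)f_0\cdots f_n)=0$ whenever each $f_i$ lies in $H$ or in one of $W_1,\dots,W_D$.

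Suppose that at most one factor lies in $H$. Since $y(T_{>0})^n\subseteq T$, the product of $\varphi(y)$ with the remaining factors lies in some $W_j$ with $j\le ND$. Then (2) applies.

Suppose that at least two factors lie in $H$. Every element of $\mathfrak m$ has $t$-order at least $e-C$. So the product has order at least
$$2g+(n-1)(e-C)-(e+C)=2g+(n-2)e-nC\ge2g,$$
where we use $n\ge3$. Again (2) applies. This proves property 3. ∎

## 3. Proof of Theorem A

### The construction

Put $r=c^d$. Let $X=(x_{ij})$ be an $r\times r$ matrix of indeterminates of degree one. Let $P=k[x_{ij}]$, $\Delta=\det X$, and
$$A=P[\Delta^{-1},x_{11}^{-1}].$$

Substitute for $X$ the product of a lower unitriangular, a diagonal and an upper unitriangular matrix, all with indeterminate entries. This substitution is injective on $P$, because the generic matrix has such a factorization. It sends $\Delta$ and $x_{11}$ to monomials. So $A$ embeds in a Laurent polynomial ring.

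Write $X^{-1}=(y_{ij})$, so that
$$x_{11}y_{11}+x_{12}y_{21}+\dots+x_{1r}y_{r1}=1. \tag{5}$$
Define three subsets of $A_{-1}$:
$$Y_1=\{y_{11},\dots,y_{r1}\},\qquad Y_2=\{y_{ij}:1\le i,j\le r\},\qquad Y_3=\{x_{11}^{-1}\}.$$
Define also three graded subrings of $A$:
$$B^{(0)}=P,\qquad B^{(1)}=P[Y_1],\qquad B^{(2)}=P[Y_2]=P[\Delta^{-1}].$$

**Lemma 3.1.** *Every unit of $B^{(2)}$ is homogeneous of degree divisible by $r$. The ring $B^{(1)}$ has no homogeneous unit of positive degree.*

*Proof.* Since $\Delta$ is irreducible, the units of $B^{(2)}$ are the nonzero scalar multiples of the powers $\Delta^i$, $i\in\mathbb Z$. The specialization $X\mapsto\operatorname{diag}(1,u,\dots,u)$ maps $B^{(1)}$ into $k[u]$ and sends $\Delta$ to $u^{r-1}$. So no positive power of $\Delta$ is a unit of $B^{(1)}$. ∎

Put $(a_1,a_2,a_3)=(a,b,c)$ and $\gamma_\nu=a_\nu-3$, so that $1\le\gamma_1\le\gamma_2\le\gamma_3$. Let $T_0=k$. For $j\ge1$, let $T_j\subseteq A_j$ be spanned by the products
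$$f\,\eta_1\cdots\eta_h\qquad\text{with}\quad h\ge0,\quad f\in P_{j+h},\quad \eta_i\in Y_{\nu_i},\quad \sum_i\gamma_{\nu_i}\le j-1.$$
Call $\sum_i\gamma_{\nu_i}$ the *cost* of such an expression. Each $T_j$ is finite-dimensional, because $h\le j-1$. Degrees and costs add under multiplication, so $T=\bigoplus T_j$ is a subalgebra containing $P$.

For $\nu=1,2,3$ we have
$$T_j\subseteq B^{(\nu-1)}\ \text{ for } j\le\gamma_\nu,\qquad\text{and}\qquad Y_\nu\,(T_{>0})^{\gamma_\nu+2}\subseteq T. \tag{6}$$
The first inclusion holds because an expression of cost less than $\gamma_\nu$ uses only the sets $Y_{\nu'}$ with $\nu'<\nu$. For the second, multiply an element of $Y_\nu$ by $\gamma_\nu+2$ spanning products whose degrees are positive and sum to $j+1$. The result has degree $j$ and cost at most $\gamma_\nu+(j+1)-(\gamma_\nu+2)=j-1$.

Apply Proposition 2.1 with $D=c$ to all pairs $(y,\gamma_\nu+2)$ with $y\in Y_\nu$, $\nu=1,2,3$. We obtain $\varphi$, $\pi$ and a one-dimensional complete Gorenstein domain $(R,\mathfrak m)$ with
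$$\varphi(Y_\nu)\,\mathfrak m^{a_\nu}\subseteq R\qquad(\nu=1,2,3). \tag{7}$$
We show that $R'=R[[z_2,\dots,z_d]]$ has the invariants required in Theorem A. By Lemma 1.1, its index and $\operatorname{mll}$ can be computed over $R$.

### Upper bounds

By (5) and (7), $1\in\mathfrak m(R:\mathfrak m^a)$. So $\operatorname{index}(R)\le a$ by (1).

The matrix $\varphi(X)$ has entries in $\mathfrak m$ and is invertible over $k((t))$. Its cokernel on $R^r$ is therefore nonzero and has projective dimension one. By (7) this cokernel is killed by $\mathfrak m^b$. So $\operatorname{mll}(R)\le b$.

Finally, (7) gives $\mathfrak m^c\subseteq\varphi(x_{11})R$. The system of parameters $\varphi(x_{11}),z_2,\dots,z_d$ shows that $\operatorname{gll}(R')\le c$.

### Lower bounds

Fix $\nu\in\{1,2,3\}$ and put
$$n=a_\nu-2=\gamma_\nu+1,\qquad B=B^{(\nu-1)},\qquad \overline B=B_{\ge0}/B_{>n}.$$
By (6), $T_j\subseteq B_j$ for $j<n$. Choose a $k$-linear map $T_n\to B_n$ that is the identity on $T_n\cap B_n$. Together with the inclusions in lower degrees, it defines a map $T/T_{>n}\to\overline B$. This is a ring map, because a product of two homogeneous elements of $T$ of degrees less than $n$ already lies in $B$.

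Composing with $\pi$ gives a ring map $\theta:R\to\overline B$ with the following properties:

- $\theta(\mathfrak m)\subseteq\overline B_{>0}$;
- $\theta\varphi(f)=f$ for $f\in P_j$, $j\le n$;
- $\theta$ extends to an $R$-linear map $E=R:\mathfrak m\to\overline B$.

**Lemma 3.2.** $\operatorname{index}(R)\ge a$.

*Proof.* Take $\nu=1$, so $n=a-2$ and $\overline B=P/P_{>n}$. Put $u=x_{11}$ and $v=x_{12}$.

Let $q\in R:\mathfrak m^{n+1}$. Then $q\mathfrak m^n\subseteq E$, so we can define
$$p_i=\theta\big(q\,\varphi(u^{n-i}v^i)\big)\qquad(0\le i\le n).$$
By $R$-linearity, $vp_i=up_{i+1}$ in $\overline B$ for $0\le i<n$. For $j<n$, the components of degree $j$ therefore satisfy $vp_{i,j}=up_{i+1,j}$ in $P$. Hence $v^np_{0,j}=u^np_{n,j}$ in $P$. So $u^n$ divides $p_{0,j}$, which forces $p_{0,j}=0$. Thus $p_0$ lies in degree $n$, and it is killed by $\theta(\mathfrak m)$.

Suppose that $\operatorname{index}(R)\le n+1$. By (1), $1=\sum m_lq_l$ with $m_l\in\mathfrak m$ and $q_l\in R:\mathfrak m^{n+1}$. Then
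$$u^n=\sum_l\theta(m_l)\,\theta\big(q_l\varphi(u^n)\big)=0$$
in $P/P_{>n}$, a contradiction. ∎

**Lemma 3.3.** *Let $\nu\in\{2,3\}$, with $n$ and $B$ as above. Let $M\neq0$ be an $R$-module of finite projective dimension that is minimally generated by $s<\infty$ elements and satisfies $\mathfrak m^{n+1}M=0$. Then $B$ has a homogeneous unit whose degree lies between $1$ and $ns$.*

*Proof.* By the Auslander–Buchsbaum formula, $M$ is the cokernel of an $s\times s$ matrix $Z$ with entries in $\mathfrak m$ and nonzero determinant. The entries of $Z^{-1}$ lie in $R:\mathfrak m^{n+1}$. So for $f\in P_n$ the matrix $\varphi(f)Z^{-1}$ has entries in $E$. Applying $\theta$ gives
$$fI_s=\theta(Z)\,\theta\big(\varphi(f)Z^{-1}\big)\quad\text{over }\overline B. \tag{8}$$

Put $\Lambda=B_{\ge0}$ and $\mathfrak a=B_{>0}$. Relation (5) holds in $B$, so $B_j=P_1B_{j-1}$ for all $j$. Hence $\mathfrak a^j=B_{\ge j}=P_j\Lambda$ for $j\ge0$. In particular, $\overline B=\Lambda/\mathfrak a^{n+1}$.

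Lift $\theta(Z)$ to a matrix $\widetilde Z$ with entries in $\mathfrak a$, and let $L$ be its cokernel over $\Lambda$. By (8), $\mathfrak a^nL=\mathfrak a^{n+1}L$. The module $\mathfrak a^nL$ is finitely generated, so by Nakayama's lemma it is killed by some $h\in1+\mathfrak a$.

For each $j$ we therefore have $hx_{1j}^nI_s=\widetilde ZQ_j$ for some matrix $Q_j$ over $\Lambda$. Taking determinants gives
$$h^sx_{1j}^{ns}=\det\widetilde Z\cdot\det Q_j .$$
Let $\xi$ be the lowest nonzero homogeneous component of $\det\widetilde Z\in\mathfrak a$. Since $\Lambda$ is a graded domain, $\xi$ divides every $x_{1j}^{ns}$ in $\Lambda$. So $1\le\deg\xi\le ns$. By (5), the elements $x_{1j}^{ns}$ generate the unit ideal of $B$. Hence $\xi$ is a unit of $B$. ∎

Lemma 3.3 with $\nu=2$, together with Lemma 3.1, shows that $\operatorname{mll}(R)\ge b$.

It remains to show that $\operatorname{gll}(R')\ge c$. Suppose that $M=R'/(f_1,\dots,f_d)$ has Loewy length at most $c-1$ for some system of parameters. As in Lemma 1.1, $M$ has finite projective dimension over $R$. It is killed by $\mathfrak m^{c-1}$. It is generated over $R$ by the monomials in $z_2,\dots,z_d$ of degree less than $c-1$, so it needs at most $c^{d-1}$ generators.

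Lemma 3.3 with $\nu=3$ now gives a unit of $B^{(2)}$ of positive degree at most $(c-2)c^{d-1}<r$. This contradicts Lemma 3.1 and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

In this section $R$ is one-dimensional and Gorenstein, with infinite residue field. We use the following standard observation.

**Lemma 4.1.** *Let $R\subseteq C\subseteq Q$ be a module-finite ring extension. Let $I$ be a fractional ideal of $R$ such that $IC$ is invertible over $C$. Then $IC=xC$ for some $x\in I$, and $x$ is a unit of $Q$.*

*Proof.* The ring $C$ has finitely many maximal ideals $\mathfrak n_i$. Each $I\cap\mathfrak n_iIC$ is a proper submodule of $I$ containing $\mathfrak mI$. Since the residue field is infinite, some $x\in I$ avoids all of them. This $x$ generates the invertible module $IC$ at every maximal ideal. Finally, $xQ=IQ=Q$. ∎

**Proof of part 1.** We first show that $C=R:\mathfrak m^{n-1}$ is a ring. For $n=1$ this is clear. If $n\ge2$, then $1\notin\mathfrak mE$ by (1). So $\mathfrak mE=\mathfrak m$, and $E=\mathfrak m:\mathfrak m$ is a ring. This settles $n=2$.

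Let $n=3$. Since the index exceeds 2, (1) shows that $1\notin\mathfrak mC$ and that there is $s\notin R$ with $s\mathfrak m\subseteq\mathfrak m^2$. Then $E=R+Rs$. By the determinant trick, a power of $s$ lies in $\mathfrak mE$. So $s$ lies in the Jacobson radical of $E$.

The module $\mathfrak mC$ is contained in $E$. It is an ideal of $E$ because $\mathfrak mE=\mathfrak m$, and it is proper. Every element of $E$ outside $\mathfrak m+Rs$ is a unit of $E$. Hence $\mathfrak mC\subseteq\mathfrak m+Rs$, and so $\mathfrak m^2C\subseteq\mathfrak m^2$. Thus $C=\mathfrak m^2:\mathfrak m^2$ is a ring.

In all three cases, $J=R:\mathfrak m^n=C:\mathfrak m$ is a $C$-module. By (1), the ideal $\mathfrak mJ$ of $C$ contains $1$. So $\mathfrak mC$ is invertible, and Lemma 4.1 gives $x\in\mathfrak m$ with $\mathfrak mC=xC$. Then $x^{-1}\in C:\mathfrak m=R:\mathfrak m^n$. That is, $\mathfrak m^n\subseteq xR$, so $\operatorname{gll}(R)\le n$. The reverse inequality always holds. ∎

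**Proof of part 2.** Put $J=R:\mathfrak m^n$, and now let $C$ be the blow-up of the fractional ideal $\mathfrak mJ$. It is a module-finite extension of $R$ inside $Q$, and $\mathfrak mJC$ is invertible [Li, Proposition 1.1]. Hence $\mathfrak mC$ and $JC$ are invertible. By Lemma 4.1, $\mathfrak mC=xC$ and $JC=qC$ with $x\in\mathfrak m$ and $q\in J$.

By (1), $1\in xqC$, so $x^{-1}C\subseteq qC$. As $C/R$ has finite length,
$$\operatorname{gll}(R)\le\lambda(R/xR)=\lambda(C/xC)=\lambda(x^{-1}C/C)\le\lambda(qC/C).$$
Both $R$ and $qR$ lie in $J\subseteq qC$, and $C/R\cong qC/qR$. Therefore
$$\lambda(qC/C)=\lambda(qC/R)-\lambda(qC/qR)=\lambda(J/R)-\lambda(J/qR)\le\lambda(J/R).$$
By Gorenstein duality, $\lambda(J/R)=\lambda(R/\mathfrak m^n)$. ∎

## 5. Proof of Theorem C

The equations are modeled on those of [DS]. Write $R=R_n$, and note that $\gcd(\alpha,\beta)=1$.

### The ring is a complete intersection domain

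The two equations together with $x$ form a system of parameters of $k[x,y,z]_{(x,y,z)}$. So $R$ is a one-dimensional complete intersection and $x$ is a nonzerodivisor. It suffices to show that $R[x^{-1}]$ is a domain.

We have $k[x^{\pm1},y]/(y^\alpha-x^\beta)\cong k[u^{\pm1}]$ via $x=u^\alpha$, $y=u^\beta$. So $R[x^{-1}]$ is a localization of $k[u^{\pm1},z]/(G)$, where
$$G=u^{\alpha^2+\alpha+\beta}-u^{\alpha^2}z^\alpha+z^{n^3}.$$

We use the Newton polygon method, as in [Ga] and [DS]. The first two exponent vectors of $G$ differ by the primitive vector $(\alpha+\beta,-\alpha)$. The three exponent vectors are not collinear, because $\alpha+\beta$ does not divide $\alpha^2$. So the Newton polygon is a triangle with a primitive edge.

A Minkowski summand of a triangle is a point or a homothetic triangle. The primitive edge therefore forces one factor in any factorization of $G$ to be a monomial. Since $z\nmid G$, the element $G$ is irreducible in $k[u^{\pm1},z]$. Hence $R$ is a domain.

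### The index

Put $p=x^\alpha z^{\alpha-1}-z^{n^3-1}\in\mathfrak m^{2\alpha-1}$, so that $zp=x^{\alpha+1}y$ in $R$. Let $s=y^{\alpha-1}p/x$. Then
$$sx=y^{\alpha-1}p,\qquad sy=x^{\beta-1}p,\qquad sz=x^{\alpha+\beta}.$$
Thus $s\mathfrak m\subseteq\mathfrak m^{3\alpha-2}$.

Let $\mu=(xyz)^{\alpha-1}$. None of $\mu$, $x\mu$, $z\mu$ is divisible by a monomial occurring in the two defining equations. Their coefficients therefore give well-defined linear functionals on $R/\mathfrak m^{3\alpha-1}$.

Let $w\in R$, and let $\kappa$ be the coefficient of $\mu$ in $w$. The coefficient of $x\mu$ in $(s-w)x$ is $1-\kappa$. The coefficient of $z\mu$ in $(s-w)z$ is $-\kappa$. These cannot both vanish, so
$$(s-w)\mathfrak m\not\subseteq\mathfrak m^{3\alpha-1}\qquad\text{for all }w\in R.$$
In particular $s\notin R$, so $E=R+Rs$. Every element of $E\setminus R$ is a unit multiple of some $s-w$. Hence $\mathfrak m^{3\alpha-1}:\mathfrak m\subseteq R$, whereas $s\in(\mathfrak m^{3\alpha-2}:\mathfrak m)\setminus R$. By (1), $\operatorname{index}(R)=3\alpha-1$.

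### The generalized Loewy length

Put $N=n^3-n^2=\alpha(n-1)$, and suppose that $\operatorname{gll}(R)\le N$. Let $S=k[[x,y,z]]$, with maximal ideal $\mathfrak n$. Since $z^{n^3}\in\mathfrak n^{N+1}$, Nakayama's lemma shows that some $f\in\mathfrak n$ satisfies
$$\mathfrak n^N\subseteq\big(y^\alpha-x^\beta,\ x^\alpha(xy-z^\alpha),\ f\big). \tag{9}$$
We restrict (9) first to a monomial curve and then to a thickening of the $z$-axis.

**The monomial curve.** Give $x,y,z$ the weights
$$w_x=\alpha^2,\qquad w_y=\alpha\beta,\qquad w_z=\alpha+\beta,$$
and let $\Gamma$ be the semigroup they generate. They satisfy $w_z<w_x<w_y$, as well as
$$\alpha w_z=w_x+w_y,\qquad \alpha w_y=\beta w_x.$$

Since $\gcd(\alpha,\beta)=1$, every integer has a unique expression $e_1w_x+e_2w_y+e_3w_z$ with $e_1\in\mathbb Z$ and $0\le e_2,e_3<\alpha$. By the two relations, the integer lies in $\Gamma$ if and only if $e_1\ge0$. So none of the following lies in $\Gamma$:
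$$\begin{aligned}
\beta w_x-w_z&=-w_x+(\alpha-1)w_y+(\alpha-1)w_z,\\
(n\alpha-1)w_z-nw_x&=-w_x+(n-1)w_y+(\alpha-1)w_z,\\
(n\alpha-1)w_z-nw_y&=(n-1-\beta)w_x+(\alpha-1)w_y+(\alpha-1)w_z.
\end{aligned}\tag{10}$$

The substitution $(x,y,z)\mapsto(t^{w_x},t^{w_y},t^{w_z})$ kills the first two generators in (9). Let $v$ be the $t$-order of the image of $f$. By (9), $v$ is finite, and every monomial of degree at least $N$ has weight in $v+\Gamma$. Applying this to $x^\beta$ and $z^{n\alpha-1}$ and using (10), we get
$$v\notin(w_z+\Gamma)\cup(nw_x+\Gamma)\cup(nw_y+\Gamma).$$

Some monomial of weight $v$ occurs in $f$. It is not divisible by $z$, $x^n$ or $y^n$. It is not divisible by $xy$ either, since $w_x+w_y\in w_z+\Gamma$. So it is $x^i$ or $y^i$ with $1\le i<n$. Consequently
$$\operatorname{ord}_{\mathfrak n}(f)\le i,\qquad v\ge iw_x.$$

Let $j$ be the order of $f(0,0,z)$, which is finite by (9). We claim that
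$$j>i(n-1). \tag{11}$$
This is clear if $j\ge\alpha=n^2$. Suppose $j<\alpha$. A monomial of weight $jw_z$ has $z$-exponent congruent to $j$ modulo $\alpha$, so it equals $z^j$. Hence the term $z^j$ of $f$ is not cancelled by the substitution, and $v\le jw_z$. Therefore
$$j\ge\frac{iw_x}{w_z}=\frac{i\,n^4}{n^3+n^2+1}>i(n-1).$$

**The thickened axis.** The ring $S/(x^\alpha,y^\alpha)$ is free of rank $\alpha^2$ over $k[[z]]$. In the monomial basis ordered by degree, multiplication by $f$ is triangular with diagonal entries $f(0,0,z)$. So $L=S/(x^\alpha,y^\alpha,f)$ has length $\alpha^2j$. By (9), $\mathfrak n^NL=0$.

Order monomials first by degree and then lexicographically. Let $x^{i_1}y^{i_2}z^{i_3}$ be the smallest monomial occurring in $f$, so that $i_1+i_2+i_3\le i$. In $L$, each multiple of this monomial is a linear combination of larger monomials. Hence $L$ is spanned by the monomials that are not divisible by it and have exponent vector in $[0,\alpha)\times[0,\alpha)\times[0,N)$. Since $N\ge\alpha$, counting them gives
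$$\alpha^2j\le(i_1+i_2)\alpha N+i_3\alpha^2\le i\alpha N=\alpha^2\,i(n-1).$$
This contradicts (11). So $\operatorname{gll}(R)>N$, and Theorem C is proved. ∎

**Remark 5.1.** De Stefani asked whether, for a Gorenstein ring with infinite residue field, $\operatorname{gll}$ is always attained by a system of parameters generating a reduction of $\mathfrak m$ [DS, Questions 4.5(ii)]. The monomial curve above shows that the answer is no.

The unique expressions used in the proof give
$$k[[\Gamma]]\cong S/(y^\alpha-x^\beta,\ xy-z^\alpha).$$
Modulo $x$ this complete intersection becomes $k[y,z]/(y^\alpha,z^\alpha)$, so its generalized Loewy length is at most $2n^2-1$. If $f$ generates a reduction of the maximal ideal, then $f$ has $t$-order $w_z$. The first line of (10) then gives $x^\beta\notin(f)$. So the quotient by $f$ has Loewy length at least $n^3+2>2n^2-1$.

**What remains open.** The results above do not decide whether Ding's conjecture holds for rings of index 2 or 3 with infinite residue field and dimension at least two. For one-dimensional Gorenstein rings of embedding dimension three with infinite residue field, Theorems B and C place the optimal exponent $\varepsilon$ in $\operatorname{gll}=O(\operatorname{index}^{\varepsilon})$ between $3/2$ and $3$. Its exact value is not determined here.
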